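\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\def\k{\Bbbk}
\def\fg{\mathfrak{g}}
\def\fn{\mathfrak{n}}

\begin{document}

\title[Triangulation and linearization in Nielsen--Schreier varieties]{Triangulation and linearization of group actions\\ in Nielsen--Schreier varieties of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a finitely generated free algebra in any Nielsen--Schreier variety over a field of zero characteristic. We prove that every action on $F$ of a linear algebraic group with a solvable group of components is block triangular in a suitable system of free generators. In particular, all locally nilpotent derivations of $F$ are triangulable, and all automorphisms of finite order, all finite solvable groups and all connected reductive groups of automorphisms are linearizable. There is no restriction on the rank, and these statements appear to be new already for free Lie algebras. We also prove that the dynamical degree of every automorphism of $F$ is the spectral radius of a non-negative integer matrix.
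\end{abstract}

\maketitle

\section{Introduction}

A variety of algebras is called Nielsen--Schreier if subalgebras of its free algebras are free. The classical examples are due to Kurosh \cite{Kurosh} (all non-associative algebras), Shirshov and Witt \cite{Shirshov53,Witt} (Lie algebras), and Shirshov \cite{Shirshov54} (commutative and anticommutative algebras). Umirbaev \cite{Umirbaev94} found a criterion and a further example. Dotsenko and Umirbaev \cite{DU} then showed that the class is very large: it contains pre-Lie algebras, Lie-admissible algebras and infinite families of other varieties. Most recently, Dotsenko and Zhakhayev \cite{DZ} found Nielsen--Schreier varieties, such as the one defined by $x(x^2)^2=(x^2)^2x$, that lack even the Poincar\'e--Birkhoff--Witt property. It is therefore natural to ask, as in \cite[Sec.~2.1]{DU}, which structural theorems hold in all these varieties.

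The principal application of the Nielsen--Schreier property is to automorphisms of free algebras. They are all tame (Cohn \cite{Cohn} for Lie algebras, Lewin \cite{Lewin} in general), and defining relations for the automorphism groups are known (Umirbaev \cite{Umirbaev07}). These results leave open the two basic questions about conjugacy: is every locally nilpotent derivation triangular in some system of free generators, and is every action of a reductive group linear in some system of free generators? For polynomials in two variables, both answers are positive (Rentschler \cite{Rentschler}, Kambayashi \cite{Kambayashi}). With more variables both are negative: see Bass \cite{Bass} for derivations, and \cite{Schwarz,Knop,MMP} for reductive groups, including connected and finite ones. For Nielsen--Schreier varieties, the only results known to us concern small ranks, where the automorphism group is an amalgamated product. These are several varieties in rank two \cite{ANK}, and Lie and anticommutative algebras in rank three, where such a decomposition is given in \cite{ANU}.

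In this paper we treat all ranks and all Nielsen--Schreier varieties. We answer the first question affirmatively, and we do the same for the second one whenever the group of connected components is solvable. We do not know whether that last assumption can be removed in general. We also prove that the exponential growth rate of the degrees of iterates of an automorphism is always an algebraic integer.

Our strategy is to let the group act on weighted degree functions, and to choose a function that it distorts as little as possible. If this function is not invariant, the top degree part of the action is nilpotent, and the Nielsen--Schreier property allows us to improve the choice. The model for this argument is the theory of train tracks for free groups of Bestvina and Handel \cite{BH}, in the form given to it by Bestvina \cite{Bestvina}. For polynomial automorphisms, a space of weighted degree functions was used by Lamy and Przytycki \cite{LP} to linearize finite groups of tame automorphisms in three variables, and weighted degrees were used by Blanc and van Santen \cite{BvS} to compute dynamical degrees.

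\subsection*{Conventions}

The ground field $\k$ has zero characteristic. As in \cite{DU}, all structure operations have arity at least two, and there are finitely many of each arity. We fix a Nielsen--Schreier variety, and denote by $F$ its free algebra of finite rank $n\ge1$.

A \emph{basis} of a free algebra is a system of free generators, and the \emph{terms} of an element are its nonzero multihomogeneous components with respect to a given basis. We write $\langle S\rangle$ for the subalgebra generated by $S$, and $A^2$ for the span of values of the structure operations of $A$. A \emph{free factor} of $F$ is a subalgebra $P$ generated by a part of a basis; the rest of that basis is a \emph{complement} to $P$.

A linear algebraic group $G$ is identified with its group of $\k$-points, which we assume Zariski dense; this is automatic if $G$ is connected or $\k$ is algebraically closed. The identity component of $G$ is denoted by $G^0$. An \emph{action} of $G$ on $F$ is an action by automorphisms for which $F$ is a union of finite-dimensional rational representations.

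\section{Actions of algebraic groups on free algebras}

The central result of the paper is the following.

\begin{theorem}\label{th:main}
Let $G$ be a linear algebraic group acting on $F$, and suppose that $G/G^0$ is solvable. Then $F$ has a basis $X_1\sqcup\dots\sqcup X_s$ such that
\[
g(X_j)\subset \k X_j+\langle X_1\cup\dots\cup X_{j-1}\rangle
\qquad\text{for all } g\in G \text{ and all } j.
\]
Moreover, the following statements hold.
\begin{enumerate}
\item If $G$ is reductive, some basis of $F$ spans a $G$-invariant subspace. This applies to all connected reductive groups and all finite solvable groups, and in particular to every automorphism of finite order.
\item For every locally nilpotent derivation $D$ of $F$, there is a basis $x_1,\dots,x_n$ with $D(x_i)\in\langle x_1,\dots,x_{i-1}\rangle$ for all $i$.
\end{enumerate}
\end{theorem}

Let us first introduce the main tool. Assigning real weights $a_x\ge0$ to the elements $x$ of a basis defines a grading of $F$. For $f\ne0$, we denote by $\hat f$ the top homogeneous component of $f$, called its \emph{leading part}, and by $\nu(f)$ the degree of $\hat f$; we put $\nu(0)=-\infty$. We call $\nu$ a \emph{degree function}. It takes finitely many values below any given bound. Its \emph{null factor} is the free factor $\{f\colon\nu(f)\le0\}$, generated by the basis elements of weight zero, and $\nu$ is \emph{positive} if all weights are positive. Any other basis consisting of homogeneous elements, weighted by their degrees, defines the same grading. An inequality $\nu(\varphi f)\le\lambda\nu(f)$ for an endomorphism $\varphi$, or $\nu(Df)\le\nu(f)+e$ for a derivation $D$, holds for all $f$ as soon as it holds on the basis.

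We shall use two standard facts.

\smallskip\noindent(A) \emph{Any $n$ elements that generate $F$ form a basis.} Indeed, a surjective endomorphism is bijective on each of the finite-dimensional quotients of $F$ by the span of all monomials of degree greater than $j$, so it is injective.

\smallskip\noindent(B) \emph{Let $h_1,\dots,h_m$ be nonzero elements of a free algebra that are homogeneous for a positive degree function. If none of them lies in the subalgebra generated by the others, they form a basis of $H=\langle h_1,\dots,h_m\rangle$.} Indeed, for degree reasons they are linearly independent modulo $H^2$. Thus the free algebra $H$ has rank $m$, and (A) applies.

\smallskip
The Nielsen--Schreier property will only be used through (B). We begin with a weighted form of the usual Nielsen reduction, compare \cite{Lewin}.

\begin{proposition}\label{prop:Nielsen}
Let $\nu$ be a degree function on a free algebra of finite rank, and let $f_1,\dots,f_m$ generate a subalgebra $H$. Consider transformations
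\[
f_i\mapsto f_i-p,
\]
where $p$ is a polynomial in the nonzero $f_j$ with $j\ne i$ that is homogeneous of degree $\nu(f_i)$ when each $f_j$ is given the weight $\nu(f_j)$. After finitely many of them, the nonzero elements $f_i$ form a basis of $H$, and $\nu|_H$ is the degree function of that basis with the weights $\nu(f_i)$.

If all $f_i$ are homogeneous for a second grading given by weights on the basis that defines $\nu$, the transformations may be chosen homogeneous for that grading.
\end{proposition}

\begin{proof}
Consider the bigrading by $\nu$ and the usual degree, and order the bidegrees lexicographically; this is a well ordering compatible with addition. Let $f^\circ$ be the top bihomogeneous component of $f$. Suppose that some $f_i^\circ$ is a polynomial in the other $f_j^\circ$. We may take this polynomial bihomogeneous, and also homogeneous for the second grading if there is one. Subtracting from $f_i$ the same polynomial in the $f_j$ either lowers the bidegree of $f_i$ or makes it zero.

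This process stops. At that point the elements $f_i^\circ$, for nonzero $f_i$, freely generate a subalgebra by (B). Consequently, the bidegree of any nonzero polynomial evaluated at the $f_i$ is the largest formal bidegree of its terms, which proves the assertion.
\end{proof}

The first part of the next result is close to the known rank theorems, see \cite{MSY}. The second part plays the role of Whitehead's cut vertex lemma \cite{Whitehead}.

\begin{proposition}\label{prop:factors}
\leavevmode
\begin{enumerate}
\item The intersection of two free factors of $F$ is a free factor of each of them. Hence the rank strictly increases along a chain of free factors, and every subset of $F$ lies in a smallest free factor.
\item For a positive degree function, the leading parts of the elements of any basis either generate $F$ or lie in a proper free factor.
\end{enumerate}
\end{proposition}

\begin{proof}
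(1) Let $P$ and $Q$ be free factors, and let $\nu$ be a degree function with the null factor $P$. By Proposition \ref{prop:Nielsen}, $\nu|_Q$ is a degree function on $Q$. Its null factor is $P\cap Q$.

(2) Let $f_1,\dots,f_n$ be a basis, and suppose that $H=\langle\hat f_1,\dots,\hat f_n\rangle$ is different from $F$. Then some $\hat f_i$ is a homogeneous polynomial in the other $\hat f_j$; otherwise (B) would show that the leading part of every element of $F$ lies in $H$. Subtracting from $f_i$ the same polynomial in the $f_j$, we obtain a new basis in which $f_i$ has smaller degree. The subalgebra generated by the leading parts does not decrease in this step, and after finitely many steps it becomes equal to $F$. Just before the last step, it is generated by $n-1$ elements which, together with one more element, generate $F$. By (A), it is then a proper free factor, and it contains $H$.
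\end{proof}

The heart of the matter is to understand the action of $G$ over a free factor $P$ that is maximal among proper $G$-invariant free factors; we call such a factor \emph{maximal} for short. For a complement $Y$ to $P$, let $M(Y)$ be the space of elements of $F$ that are homogeneous of degree one in $Y$. Our next step shows that it is enough to make the action affine in $Y$, with coefficients that may involve $P$.

\begin{proposition}\label{prop:affine}
Let a linear algebraic group $G$ act on $F$, and let $P$ be a maximal invariant free factor that has a positive $G$-invariant degree function $\nu_0$. Suppose that $g(Y)\subset P\oplus M(Y)$ for some complement $Y$ and all $g\in G$. Then there is a complement $Y'$ with $g(Y')\subset P\oplus\k Y'$ for all $g\in G$.
\end{proposition}

\begin{proof}
Write $M=M(Y)$. The group $G$ preserves the filtration of $F$ by the degree in $Y$, so it acts on the associated graded algebra, which we identify with $F$. We denote this action by $g\mapsto\bar g$. Thus $\bar g=g$ on $P$, and for $u\in M$ the element $\bar gu$ is the component of $gu$ in $M$.

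Extend $\nu_0$ to a degree function $\nu$ on $F$ by giving all elements of $Y$ the weight one, and put
\[
d(u)=\max_{g\in G}\nu(\bar gu)\quad(u\in M),\qquad C=\max_{y\in Y}d(y).
\]
The space $\{u\in M\colon\nu(u)\le C\}$ is contained in a finite-dimensional subspace $W\subset M$ invariant under all $\bar g$. Choose $g_1=1,g_2,\dots,g_t$ so that the operators $\bar g_j$ span the same subspace of $\operatorname{End}(W)$ as all the $\bar g$. The function $d'(u)=\max_j\nu(\bar g_ju)$ satisfies $\nu\le d'\le d$ on $M$, and $d'(u)=d(u)$ whenever $\nu(u)\le C$.

We shall realize $d'$ as the restriction of a degree function. Let $\gamma_j$ be the automorphism that agrees with $g_j$ on $P$ and fixes $Y$. It preserves $\nu$, and $\tau_j=\gamma_j^{-1}\bar g_j$ is the identity on $P$. Let $F'$ be freely generated by a basis of $P$ and $t$ copies $Y_1,\dots,Y_t$ of $Y$, with the degree function $\nu'$ that extends $\nu_0$ by the weights one. Let $\iota_j\colon F\to F'$ fix $P$ and identify $Y$ with $Y_j$. Define a homomorphism $\Psi\colon F\to F'$ by
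\[
\Psi|_P=\mathrm{id},\qquad \Psi(y)=\sum_j\iota_j\tau_j(y)\quad(y\in Y).
\]
Elements of $M$ are linear in $Y$, so $\Psi(u)=\sum_j\iota_j\tau_j(u)$ for all $u\in M$. These summands involve different variables, whence $\nu'(\Psi u)=d'(u)$. In particular, $\Psi$ is injective on $M$.

Apply Proposition \ref{prop:Nielsen} to the images under $\Psi$ of a basis of $P$ and of $Y$, taking as the second grading the total degree in $Y_1\cup\dots\cup Y_t$, and perform the same transformations in $F$. We obtain a basis of $P$ and a complement $Y'\subset M$ for which $\mu=\nu'\circ\Psi$ is a positive degree function. The transformations do not increase degrees, so $\nu(y)\le d'(y)\le C$ for $y\in Y'$. Therefore, for $y\in Y'$ and $g\in G$,
\[
\mu(\bar gy)=d'(\bar gy)\le d(\bar gy)=d(y)=d'(y)=\mu(y).
\]
Let $Y''$ be the set of elements of $Y'$ of the smallest weight. Since $M=M(Y')$ and $\mu$ is positive, this inequality implies $\bar g(Y'')\subset\k Y''$, that is, $g(Y'')\subset P\oplus\k Y''$. Thus $\langle P,Y''\rangle$ is an invariant free factor, and $Y''=Y'$ by the maximality of $P$.
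\end{proof}

We now turn to connected groups, starting with a homogeneous situation.

\begin{proposition}\label{prop:homog}
Grade $F$ by positive weights on a basis, and let $P$ be generated by a proper subset $X_P$ of that basis. Let $\fn$ be a finite-dimensional space of pairwise commuting locally nilpotent derivations that are homogeneous of degree $e>0$ and vanish on $P$. Then there are a homogeneous basis $X$ of $F$ and subsets $X_P\subset X_Q\subsetneq X$ such that $\fn(X)\subset\langle X_Q\rangle$.
\end{proposition}

\begin{proof}
Let $Q$ be maximal among the proper free factors that contain $P$, are graded subspaces, and are invariant under $\fn$. The maps $P/P^2\to Q/Q^2\to F/F^2$ are injective. Lifting homogeneous bases of these spaces and using (A), we find homogeneous bases $X_P\subset X_Q\subset X$ of $P$, $Q$ and $F$.

For $x\in X\setminus X_Q$, let $m_x\ge0$ be the largest integer with $\fn^{m_x}x\not\subset Q$. Since the derivations commute, $\fn^mx$ is spanned by the elements $D^mx$ with $D\in\fn$. The field being infinite, we can choose a single $D\in\fn$ such that
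\[
y_x=D^{m_x}x\notin Q\qquad\text{for all }x\in X\setminus X_Q.
\]
We have $\fn y_x\subset Q$, so the subalgebra $H$ generated by $Q$ and all $y_x$ is graded, is invariant under $\fn$, and strictly contains $Q$.

Let $\widetilde H$ be the smallest free factor containing $H$. Every automorphism that preserves $H$ preserves $\widetilde H$. This applies to the automorphisms $\exp(D')$ with $D'\in\fn$, so $\widetilde H$ is invariant under $\fn$. It also applies to the automorphisms that multiply each homogeneous component by the value on its degree of a character of the group generated by the weights, so $\widetilde H$ is graded. By the maximality of $Q$, we have $\widetilde H=F$.

On the other hand, $\exp(D)$ maps $Q$ onto itself, so $X_Q$ and the elements $\exp(D)x$, for $x\in X\setminus X_Q$, generate $F$. Discarding the summands that lie in $Q$, we see from (A) that $X_Q$ and the elements
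\[
\sum_{m=0}^{m_x}\frac{D^mx}{m!}\qquad(x\in X\setminus X_Q)
\]
form a basis. The leading parts of this basis generate $H$. Since $H$ lies in no proper free factor, Proposition \ref{prop:factors}(2) gives $H=F$.

Thus $X_Q$ and the elements $y_x$ form a homogeneous basis. The sum of degrees of a homogeneous basis is determined by the graded space $F/F^2$. Comparing with $X$, we get $\sum_x m_xe=0$. Hence all $m_x$ vanish, and $\fn(X)\subset Q$.
\end{proof}

\begin{proposition}\label{prop:connected}
Let a connected linear algebraic group $G$ act on $F$, and let $P$ be a maximal invariant free factor that has a positive $G$-invariant degree function $\nu_0$. Then there is a complement $Y$ with $g(Y)\subset P\oplus M(Y)$ for all $g\in G$.
\end{proposition}

\begin{proof}
The Lie algebra $\fg$ of $G$ acts on $F$ by derivations, and it has the same invariant subspaces as $G$. If $\fg(Y)\subset P\oplus M(Y)$, then the subspace $P\oplus M(Y)$ is invariant and we are done. Suppose that this inclusion fails for every complement.

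Fix a basis $X_P$ of $P$ that defines $\nu_0$. A complement $Y=\{y_1,\dots,y_r\}$ with weights $a_1,\dots,a_r\ge1$ defines an extension $\nu$ of $\nu_0$ to $F$. For a number $e>0$, call the pair $(Y,a)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\nu(Dy_i)\le a_i+e\qquad\text{for all } D\in\fg \text{ and all } i.
\end{equation}
We fix $e$ so large that admissible pairs exist.

Let us show that admissible weights are bounded. We may assume that $a_1\le\dots\le a_r$. If $a_{j+1}>a_j+e$, then $\langle P,y_1,\dots,y_j\rangle$ is invariant by \eqref{eq:adm}, contrary to the maximality of $P$. Hence $a_r\le a_1+(r-1)e$. By our assumption, some $Dy_i$ has a term of degree at least two in $Y$, so $2a_1\le a_r+e$. It follows that $a_r\le(2r-1)e$.

For a given complement $Y$, the admissible weights form a closed polyhedron. It is determined by the sets of multidegrees of the terms occurring in $\fg(y_1),\dots,\fg(y_r)$. If this polyhedron is non-empty, these multidegrees are bounded independently of $Y$, since the weights of all variables are bounded below by a positive constant. Thus only finitely many polyhedra occur, and they are compact. We may therefore choose an admissible pair for which $\sum_i a_i$ is the largest possible.

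For the corresponding grading, each $D\in\fg$ is a finite sum of homogeneous derivations of degrees at most $e$. Let $\bar D$ be the summand of degree $e$, and let $\fn=\{\bar D\colon D\in\fg\}$. This space satisfies the assumptions of Proposition \ref{prop:homog}:
\begin{itemize}
\item $\bar D$ vanishes on $P$, because $\nu_0$ is invariant;
\item $[\bar D,\bar D']=0$, because this is the summand of degree $2e$ in $[D,D']\in\fg$;
\item $\bar D$ is locally nilpotent, because for homogeneous $f$ the element $\bar D^mf$ is the component of $D^mf$ of degree $\nu(f)+me$, and all $D^mf$ lie in one finite-dimensional space.
\end{itemize}
Take the basis $X$ and the subset $X_Q$ given by that proposition. The set $X\setminus X_P$ is a homogeneous complement to $P$. It defines the same grading and has the same weights, so we may use it in place of $Y$.

Now increase the weights of the elements of $X\setminus X_Q$ by a small $\varepsilon>0$. The terms of $Dy_i$ for which \eqref{eq:adm} was an equality lie in $\langle X_Q\rangle$, so their degrees do not change. The other terms have finitely many multidegrees, and for them the inequality was strict. Hence the new pair is admissible, and it has a larger sum of weights. This is a contradiction.
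\end{proof}

To pass to disconnected groups, we need one more result, which is an analogue of the existence of train tracks. It applies to arbitrary automorphisms.

\begin{proposition}\label{prop:traintrack}
Let $\varphi$ be an automorphism of $F$, and let $N$ be a group of automorphisms normalized by $\varphi$. Let $P$ be maximal among the proper free factors invariant under $\varphi$ and $N$. Suppose that the set $\mathcal D$ of $N$-invariant degree functions with the null factor $P$ is non-empty. Then there are $\nu\in\mathcal D$, a number $\lambda\ge1$ and an element $f\notin P$ such that
\[
\nu(\varphi h)\le\lambda\nu(h)\quad\text{for all }h\in F,
\qquad
\nu(\varphi^mf)=\lambda^m\nu(f)\quad\text{for all }m\ge0.
\]
Moreover, $\lambda$ is the spectral radius of a square matrix of size at most $n$ with non-negative integer entries.
\end{proposition}

\begin{proof}
For $\nu\in\mathcal D$, let $\Lambda(\nu)$ be the smallest number with $\nu(\varphi h)\le\Lambda(\nu)\nu(h)$ for all $h$. We have $\Lambda(\nu)\ge1$, since otherwise a power of $\varphi$ would map $F$ into $P$.

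Let us show that $\Lambda$ attains its minimum. Fix one of its values $\Lambda_0$, and consider $\nu\in\mathcal D$ with $\Lambda(\nu)\le\Lambda_0$. Let $y_1,\dots,y_r$ be the basis elements of positive weight, and rescale $\nu$ so that their weights are $1=a_1\le\dots\le a_r$. If $a_{j+1}>\Lambda_0a_j$, then both $\varphi$ and $N$ map $\langle P,y_1,\dots,y_j\rangle$ into itself. By Proposition \ref{prop:factors}(1) they map it onto itself, contrary to the maximality of $P$. Thus all $a_i$ lie in $[1,\Lambda_0^{r-1}]$.

For a given complement $y_1,\dots,y_r$, consider the pairs $(a,\Lambda)\in[1,\Lambda_0^{r-1}]^r\times[1,\Lambda_0]$ satisfying
\[
\nu(\varphi y_i)\le\Lambda a_i,\qquad \nu(gy_i)\le a_i\qquad(g\in N,\ 1\le i\le r).
\]
They form a compact set, determined by the multidegrees in $y_1,\dots,y_r$ of the terms of $\varphi y_i$ and $gy_i$. If the set is non-empty, these multidegrees have total degree at most $\Lambda_0^r$. Hence only finitely many such sets occur, and the minimum exists. We denote it by $\lambda$, and choose $\nu\in\mathcal D$ with $\Lambda(\nu)=\lambda$.

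For homogeneous $h\ne0$, let $\psi(h)$ be the component of $\varphi(h)$ of degree $\lambda\nu(h)$. This defines an endomorphism $\psi$ that agrees with $\varphi$ on $P$, and $\psi^m(h)$ is the component of $\varphi^m(h)$ of degree $\lambda^m\nu(h)$. Let $S$ be the set of those $y_i$ that are not annihilated by any power of $\psi$. We claim that $S\ne\varnothing$.

Suppose that $S=\varnothing$. Then $K_j=\ker\psi^j$ contains all homogeneous elements of positive degree for large $j$, and $K_j\cap P=0$ for all $j$. Apply Proposition \ref{prop:Nielsen} to the images of the basis elements under $\psi$, and perform the same transformations on the basis itself; they are homogeneous. We obtain a homogeneous basis $Y_1\sqcup X'$ such that $\psi(Y_1)=0$ and $\psi$ is injective on $\langle X'\rangle$. Thus $K_1$ is the ideal generated by $Y_1$. Repeating this for $\psi^2$ on $\langle X'\rangle$, and so on, we find a homogeneous complement $Y_1\sqcup\dots\sqcup Y_t$ to $P$ such that $K_j$ is the ideal generated by $Y_1\cup\dots\cup Y_j$.

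For $g\in N$, let $\bar g$ be the induced automorphism of the associated graded algebra, identified with $F$. If $g'=\varphi^jg\varphi^{-j}$, then $g'\in N$ and $\psi^j\bar g=\bar g'\psi^j$. Therefore $\bar g(K_j)\subset K_j$. We also have $\psi(K_j)\subset K_{j-1}$, where $K_0=0$.

Decrease the weights of the elements of $Y_j$ by $\varepsilon_j=\varepsilon(2\lambda)^{-j}$, where $\varepsilon>0$ is small, and call the new degree function $\nu'$. Let $y\in Y_j$. Every term of $\psi(y)$ involves a variable from $Y_1\cup\dots\cup Y_{j-1}$, and every term of $\bar g(y)$ involves a variable from $Y_1\cup\dots\cup Y_j$. Hence
\[
\nu'(\psi y)\le\lambda\nu(y)-2\lambda\varepsilon_j<\lambda\nu'(y),
\qquad
\nu'(\bar gy)\le\nu(y)-\varepsilon_j=\nu'(y).
\]
The remaining terms of $\varphi(y)$ and $g(y)$ have $\nu$-degrees at most $\lambda\nu(y)-\eta$ and $\nu(y)-\eta$ respectively. Here $\eta>0$ does not depend on $g$, because the set of values of $\nu$ is discrete. For small $\varepsilon$, it follows that $\nu'\in\mathcal D$ and $\Lambda(\nu')<\lambda$. This contradiction proves that $S\ne\varnothing$, and any element of $S$ may be taken as $f$.

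Finally, let $y\in S$. Some term of $\psi(y)$ involves no $y_i$ outside $S$, since otherwise a power of $\psi$ would annihilate $y$. Choose such a term, and let $A_{yz}$ be its degree in the variable $z\in S$. Then $\sum_zA_{yz}\nu(z)=\lambda\nu(y)$. The non-negative integer matrix $A$ thus has a positive eigenvector with the eigenvalue $\lambda$, and so $\lambda$ is its spectral radius.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We shall prove the following statement.
\begin{quote}
$(*)$ Every maximal invariant free factor $P$ of $F$ has a complement $Y$ with $g(Y)\subset P\oplus\k Y$ for all $g\in G$.
\end{quote}
Applying $(*)$ to each step of a maximal chain of invariant free factors gives the required basis.

Note also the following consequence. Let $Q=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_s$ be a chain of invariant free factors, and suppose that each $F_{j-1}$ has a complement $X_j$ in $F_j$ as in $(*)$. Then $F_s$ has an invariant degree function with the null factor $Q$. Indeed, the components in $F_{j-1}$ of the elements of $g(X_j)$, for $g\in G$, span a finite-dimensional space. It therefore suffices to give all elements of $X_j$ the same sufficiently large weight, successively for $j=1,\dots,s$.

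We prove $(*)$ by induction on the order of $G/G^0$ and, for a given order, on the rank of $F$. The induction on the rank and the preceding remark show that $P$ has a positive invariant degree function. By Proposition \ref{prop:affine}, it remains to find a complement $Y$ with $g(Y)\subset P\oplus M(Y)$ for all $g\in G$. If $G$ is connected, this is Proposition \ref{prop:connected}.

Otherwise, since $G/G^0$ is solvable, $G$ has a proper normal subgroup $N\supset G^0$ with a cyclic quotient. Let $\varphi\in G$ generate that quotient, and let $q$ be its order. By induction, $(*)$ holds for $N$. Using a maximal chain of $N$-invariant free factors from $P$ to $F$, we obtain an $N$-invariant degree function with the null factor $P$. Thus Proposition \ref{prop:traintrack} applies, and provides $\nu$, $\lambda$ and $f$. Since $\varphi^q\in N$, we have
\[
\nu(f)=\nu(\varphi^qf)=\lambda^q\nu(f),
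\]
so $\lambda=1$, and $\nu$ is $G$-invariant. Let $Y$ be the set of basis elements of positive weight. Those of the smallest weight generate, together with $P$, an invariant free factor. Hence all elements of $Y$ have the same weight, and the invariance of $\nu$ gives $g(Y)\subset P\oplus M(Y)$. This proves $(*)$.

To prove (1), put $F_j=\langle X_1\cup\dots\cup X_j\rangle$. By complete reducibility, $F_{j-1}$ has an invariant complementary subspace in the representation $F_{j-1}\oplus\k X_j$. Replacing $X_j$ by its projection to that subspace, for every $j$, gives a basis with an invariant linear span.

To prove (2), apply the theorem to the action $t\mapsto\exp(tD)$ of the additive group. The derivation $D$ induces a nilpotent operator on each space $(F_{j-1}\oplus\k X_j)/F_{j-1}$, and a linear change of each $X_j$ makes this operator strictly triangular.
\end{proof}

\section{Dynamical degrees}

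For an automorphism $\varphi$ of $F$, let $\deg\varphi$ be the largest degree of the image of an element of a fixed basis. The \emph{dynamical degree} of $\varphi$ is
\[
\lambda(\varphi)=\lim_{m\to\infty}(\deg\varphi^m)^{1/m}.
\]
The limit exists by submultiplicativity. Any two positive degree functions are bounded by constant multiples of each other, so any of them may be used to compute it. The arithmetic nature of the corresponding numbers for polynomial automorphisms is studied in \cite{BvS,DF}. In our setting, there is a uniform answer.

\begin{theorem}\label{th:dyn}
The dynamical degree of every automorphism of $F$ is the spectral radius of a square matrix of size at most $n$ with non-negative integer entries. In particular, it is an algebraic integer of degree at most $n$.
\end{theorem}

\begin{proof}
Let $0=F_0\subsetneq\dots\subsetneq F_s=F$ be a maximal chain of $\varphi$-invariant free factors. Applying Proposition \ref{prop:traintrack} with $N=\{1\}$ to each pair $F_{j-1}\subset F_j$, we obtain $\nu_j$, $\lambda_j$ and $f_j$. It is enough to show that $\lambda(\varphi)=\max_j\lambda_j$.

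On $F_j$, the function $\nu_j$ is bounded above by a constant multiple of the usual degree. Since $\nu_j(\varphi^mf_j)=\lambda_j^m\nu_j(f_j)>0$, we have $\lambda(\varphi)\ge\lambda_j$.

Conversely, let $X_j$ be the set of elements of positive weight in the basis that defines $\nu_j$. The union of the sets $X_j$ is a basis of $F$. Fix $\varepsilon>0$, and give $x\in X_j$ the weight $t_j\nu_j(x)$. We choose the numbers $t_j>0$ successively, so large that in each term of $\varphi(x)$, for $x\in X_j$, the variables from $X_1\cup\dots\cup X_{j-1}$ have total weight at most $\varepsilon t_j\nu_j(x)$. The resulting positive degree function $\mu$ satisfies $\mu(\varphi x)\le(\lambda_j+\varepsilon)\mu(x)$ for $x\in X_j$. Hence $\lambda(\varphi)\le\max_j\lambda_j+\varepsilon$.
\end{proof}

\section{Conclusion}

Our proofs use neither enveloping algebras nor normal forms in free algebras. Theorems \ref{th:main} and \ref{th:dyn} therefore apply equally to Lie algebras, to all the varieties of \cite{DU}, and to the varieties without the Poincar\'e--Birkhoff--Witt property of \cite{DZ}.

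The solvability of $G/G^0$ was needed because Proposition \ref{prop:traintrack} deals with one automorphism at a time. For the varieties of all algebras, all commutative algebras and all anticommutative algebras, it can be dropped by the following direct argument. In these varieties, the product identifies $F^2$ with $E(F)$, where $E$ is the tensor, symmetric or exterior square. Let $F_{\le m}$ be the space of elements of degree at most $m$, and put $W_m=\bigcap_{g\in G}g(F_{\le m})$. These invariant subspaces exhaust $F$, and
\[
W_m\cap F^2\subset\bigcap_{g\in G}E\bigl(g(F_{\le m-1})\bigr)=E(W_{m-1}).
\]
Let $X_m\subset W_m$ lift a linear basis of $W_m/(W_{m-1}+W_m\cap F^2)$. By induction, $W_m\subset\k X_m+\langle X_1\cup\dots\cup X_{m-1}\rangle$. The union of the sets $X_m$ has $n$ elements, so it is a basis with the property stated in Theorem \ref{th:main}.

This argument does not apply once the product satisfies further identities. It remains open whether every finite group of automorphisms is linearizable in every Nielsen--Schreier variety. The first case not covered here is that of the alternating group $A_5$, for instance acting on a free Lie algebra of large rank.

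\end{document}
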